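\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rs}{r_\star}

\begin{document}

\title{Relating the Horizon and Asymptotic Recoil Velocity and Spin Axis\\ of a Merger Remnant in Generalized Harmonic Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recoil velocity and spin axis of a merger remnant are often read from the coordinates of its apparent horizon. Their agreement with the values at future null infinity has been an empirical finding, good to about one percent for the velocity. We derive the relation between the two measurements in generalized harmonic coordinates, for a vacuum spacetime that settles to a subextremal Kerr black hole. The derivation rests on stated decay and regularity assumptions and makes no weak-field or slow-motion approximation. The two velocities have the same limit. At time $t$ they differ to leading order by the factor $1-2M_0/t$, where $M_0$ is the total mass of the spacetime, for any spin and any localized gauge source that settles down. We also obtain the next order in terms of the Bondi news, which lowers the discrepancy from $t^{-1}$ to as little as $t^{-3+\epsilon}$. Apart from an explicit gauge-source term, the horizon spin axis is the Lorentz-contracted asymptotic axis, tilted at order $1/t$ by the quadrupole of the radiated energy.
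\end{abstract}

\maketitle

\section{Introduction}

The velocity and spin of the black hole left by a binary merger control whether it stays in its host and how it appears in a later merger. Models of these quantities are calibrated to numerical relativity catalogs~\cite{Boyle2019,Scheel2025,Islam2026}. A systematic error in the way a catalog measures them therefore passes into the models.

A common method takes the velocity from the coordinate trajectory of the apparent horizon, and the spin axis from a coordinate moment of its curvature~\cite{Boyle2019,Owen2019}. Both depend on the gauge. Their unambiguous counterparts are built from Bondi-Metzner-Sachs charges at future null infinity $\mathscr{I}^+$. Iozzo \emph{et al.}~\cite{Iozzo2021} compared the two methods in 13 simulations. The recoil speeds differed by about $10^{-2}$ in relative terms, while the recoil directions agreed within the resolution error. The spin axes differed by about $10^{-6}$ for precessing binaries and by $10^{-8}$ or less otherwise. Those authors derived the equality of the masses and of the spin magnitudes from Noether charges. For the velocity and the spin axis they conjectured that the gauge ties the horizon rigidly to infinity, but had no derivation or error formula.

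Later work has refined the choice of frame at $\mathscr{I}^+$~\cite{Mitman2022,Khairnar2026}, and other horizon momenta have been tested numerically~\cite{Krishnan2007,Lovelace2010,Healy2020}. Three analytic results are close to ours. First, Owen \emph{et al.}~\cite{Owen2019} noted that the horizon spin axis of a stationary boosted Kerr black hole is Lorentz contracted. Second, work on soft theorems shows that point particles drift logarithmically in harmonic coordinates, with outgoing radiation contributing twice its four-momentum to the coefficient~\cite{SahooSen,SahaSahooSen,Boschetti2025}. Third, a logarithmic center-of-mass motion appears in Hintz's proof of Kerr stability~\cite{HintzStab}, where it is removed by modifying the gauge. The leading logarithm below is thus known for point particles. To our knowledge, it has not been connected to the measured recoil, and the position and shape of the horizon have not been expressed in terms of the radiation.

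Our main result, Eq.~\eqref{eq:main}, does this. It gives the simulation coordinates of every point of the remnant horizon through order $1/t$, under the assumptions of Sec.~\ref{sec:connect}. We find that the coordinates are rigid, so that the horizon velocity $\vec V_\cH$ tends to the asymptotic velocity $\vec V_\infty$. In the center-of-mass (CoM) frame of the binary,
\begin{equation}
\vec V_\cH(t)\simeq\left(1-\frac{2M_0}{t}\right)\vec V_\infty ,
\end{equation}
where $M_0$ is the total mass of the spacetime. Equation~\eqref{eq:V2} gives the complete next order, and Eq.~\eqref{eq:spin} gives the spin axis through order $1/t$. For illustrative run lengths these effects are comparable to the differences reported in Ref.~\cite{Iozzo2021}. We have not tested the formulas against simulation data.

We set $G=c=1$. The derivative on the unit sphere is $D_A$, the average over that sphere is $\langle\,\cdot\,\rangle$, and $n^j=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$.

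\section{Comparison of Remnant Properties}

\subsection{Local Remnant Properties}

The simulation coordinates $x^a=(t,\vec x)$ are four scalar fields that obey
\begin{equation}\label{eq:gauge}
\Box_g x^a=H^a .
\end{equation}
Harmonic gauge has $H^a=0$. In damped harmonic gauge, $H^a$ is built from the metric components~\cite{Lindblom2009,Varma2018}. On the apparent horizon $\mathscr{H}_t$ at time $t$, the center and the spin axis are defined by~\cite{Iozzo2021,Owen2019}
\begin{equation}\label{eq:defs}
\vec x_\cH=\frac{\oint\vec x\,dA}{\oint dA},\qquad
\hat\chi_\cK\propto\oint\vec x\;\mathrm{Im}\,\cK\,dA .
\end{equation}
Here $\cK$ is the Penrose-Rindler complex curvature. Its imaginary part is a curl and integrates to zero. The sign of $\hat\chi_\cK$ is chosen to give the spin direction of a Kerr black hole at rest. We write $\vec V_\cH=d\vec x_\cH/dt$, and $\vec V_{\rm fit}$ for the slope of a least-squares line through $\vec x_\cH(t)$.

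The final state is a Kerr metric $g_K$ with parameters $0\le a<M$, written in ingoing Kerr coordinates $(v,r,\theta,\phi)$. Let $b=\sqrt{M^2-a^2}$, $r_\pm=M\pm b$, $R=r-M$, $\Delta=R^2-b^2$ and $\rho^2=r^2+a^2\cos^2\theta$. Define
\begin{equation}
\rs=r+2M\ln\frac{r-r_-}{2M},\qquad \frac{d\rs}{dr}=\frac{r^2-r_+^2}{\Delta},\qquad u=v-2\rs .
\end{equation}
The function $u$ is regular on the horizon and is a retarded time at $\mathscr{I}^+$. The Cook-Scheel coordinates~\cite{CookScheel}
\begin{equation}\label{eq:X}
X^0\equiv T=v-\rs,\qquad X^1+iX^2=(R+ia)(n^1+in^2),\qquad X^3=Rn^3
\end{equation}
are harmonic for $g_K$ and smooth at $r_+$.

A dot denotes $\partial_v=\partial_u$ at fixed $r$, and a prime denotes $\partial_r$ at fixed $v$. The radial derivative at fixed $u$ is $Lf=f'+2\rs'\dot f$. The Kerr wave operator $\cP=\rho^2\Box_{g_K}$ is
\begin{subequations}\label{eq:P}
\begin{align}
\cP f&=\cP_0f+2(r^2+a^2)\dot f'+2r\dot f+2a\partial_\phi\dot f+a^2\sin^2\!\theta\,\ddot f,\\
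\cP_0f&=(\Delta f')'+2a\partial_\phi f'+D^2f .
\end{align}
\end{subequations}
In terms of $L$ it becomes $\cP=r^2\Box_0+\mathcal B$, where $\Box_0$ is the flat wave operator:
\begin{subequations}\label{eq:flat}
\begin{align}
r^2\Box_0f&=L(r^2Lf)-2rL(r\dot f)+D^2f,\label{eq:box0}\\
\mathcal Bf&=L[(a^2-2Mr)Lf]+2r_+(r_++2M)L\dot f+(a^2\sin^2\!\theta-8Mr_+\rs')\ddot f
+2a\partial_\phi[Lf+(1-2\rs')\dot f].
\end{align}
\end{subequations}

\subsection{Asymptotic Remnant Properties}

We describe the radiation in the superrest frame~\cite{Mitman2022}. In this Bondi frame the remnant ends at rest at the origin, with vanishing shear and with its spin along the third axis. Let $m_{\rm B}$ be the mass aspect and $C_{AB}$ the shear tensor, in the conventions of Ref.~\cite{Flanagan2017}. The energy flux per solid angle, and the energy per solid angle radiated after time $u$, are
\begin{equation}
\mathcal F=\frac{\dot C_{AB}\dot C^{AB}}{32\pi},\qquad \cE(u)=\int_u^\infty\mathcal F\,d\tilde u .
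\end{equation}
The Bondi mass-loss equation $\dot m_{\rm B}=\frac14D_AD_B\dot C^{AB}-4\pi\mathcal F$ integrates to
\begin{equation}\label{eq:balance}
m_{\rm B}-M-\tfrac14D_AD_BC^{AB}=4\pi\cE .
\end{equation}

Let $\Lambda^a{}_\mu$ be the Lorentz transformation from this frame to the asymptotic frame of the simulation. Write it as a rotation followed by a pure boost. The boost velocity is $\vec V_\infty$, and the rotated third axis is the asymptotic spin direction $\hat\chi_\infty$. These are the late-time values of the quantities computed from the charges in Ref.~\cite{Iozzo2021}. We denote the rotated $n^j$ by $\hat n$, and set
\begin{equation}
U^a=\Lambda^a{}_0=\gamma(1,\vec V_\infty),\qquad l^a=U^a+\Lambda^a{}_jn^j .
\end{equation}
Take $u_0$ earlier than all of the radiation, and let $\cE_0=\cE(u_0)$. The radiated four-momentum and its first moment in time are
\begin{equation}
p^a=\int\cE_0\,l^a\,d\Omega,\qquad q^a=\int_{u_0}^\infty\! du\int u\,\mathcal F\,l^a\,d\Omega .
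\end{equation}
The total four-momentum is $P^a=MU^a+p^a$. In the CoM frame, $P^a=(M_0,\vec 0)$.

\subsection{Connecting the horizon to infinity}\label{sec:connect}

We work in the region $\mathcal D=\{r\ge r_+,\ u\ge u_0,\ v\ge v_0\}$, with the origin of time chosen so that $u_0>0$. The constant $v_0$ is large, so the inspiraling and merging black holes lie outside $\mathcal D$, while all of their radiation passes through it. In $\mathcal D$, $v$ is comparable to $u+r$. We call $r\le v/4$ the near zone and $r\ge v/4$ the far zone.

Let $W$ be a product of powers of $u$, $r$ and $v$. We write $f=\cO(W)$ if $f$, and each of its repeated derivatives by $u\partial_u$, $rL$ and $D_A$, is bounded by a constant times $v^\epsilon W$ for every $\epsilon>0$. This notation absorbs logarithms, and such estimates can be differentiated. In the near zone the operation $f\mapsto rf'$ also preserves them.

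We will often use interpolation. If $f=\cO(v^N)$ for some $N$, and the $L^2$ norm of $f$ on spheres is at most $C_\epsilon v^\epsilon W$ for every $\epsilon>0$, then $f=\cO(W)$. This follows from the standard inequality $\|f\|_{C^j}\le C\|f\|_{L^2}^{1-\beta}\|f\|_{C^n}^{\beta}$ on unit boxes in $(\ln u,\ln r)$, in which $\beta\to0$ as $n\to\infty$.

Fix $0<\delta\le1$. We make four assumptions.

\emph{(A1) The spacetime is vacuum and settles to Kerr.} The apparent horizon is the tube $r=r_+$. Write $\sqrt{-g}\,g^{\mu\nu}=\sqrt{-g_K}\,g_K^{\mu\nu}+r^2\sin\theta\,k^{\mu\nu}$, and take components in the basis $\partial_\nu=(\partial_u,L,r^{-1}D_A)$. Then
\begin{equation}\label{eq:k}
k^{\mu\nu}=r^{-1}k_0^{\mu\nu}+\cO(r^{-1}u^{-\delta}v^{-1}),\qquad k^{u\nu}=\cO(r^{-1}u^{1-\delta}v^{-2}).
\end{equation}
The nonzero components of $k_0$ are $k_0^{rr}=-2(m_{\rm B}-M)$, $k_0^{rA}=\frac12D_BC^{AB}$ and $k_0^{AB}=-C^{AB}$, and they are $\cO(u^{-1-\delta})$.

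\emph{(A2) The simulation coordinates are regular.} For some $N$, however large, $x^a=\cO(v^N)$. The sections $\mathscr{H}_t$ are uniformly spacelike.

\emph{(A3) The coordinates are adapted to $\mathscr{I}^+$ at early times.} On some interval $u_0\le u\le u_1$, with $\alpha^a$ constant,
\begin{equation}
x^a=r\,l^a+\alpha^a\ln r+x_0^a(u,n)+r^{-1}x_1^a(u,n)+\cO(r^{-2}).
\end{equation}

\emph{(A4) The gauge source is localized and settles down.} That is, $H^a=\cO(r^{-4})$ and $\dot H^a=\cO(r^{-4}u^{-1-\delta})$.

Assumption (A1) is the Bondi-Sachs expansion with a decay rate attached. At bounded $r$, even $\delta=1$ asks for less decay than has been proved for data close to Kerr~\cite{HintzStab}. Assumption (A2) excludes exponential growth and persistent oscillations. It does not say that the coordinates converge, and it allows a rotation or boost between the horizon and infinity. Bounds of this kind are the usual starting point for deriving late-time tails~\cite{LukOh,HintzWaves}. Assumption (A3) holds if the data are Kerr in stationary harmonic coordinates outside a compact set and $H^a$ vanishes there. Assumption (A4) is automatic in harmonic gauge. It also covers damped harmonic gauge when the damping is confined to a region that follows the remnant and the source converges at some power-law rate.

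The gauge source enters the result through a single function. Let $\kappa(r/v)$ be a smooth cutoff, equal to 1 for $r\le v/8$ and to 0 for $r\ge v/4$. At each $v$, let $\Upsilon^a$ be the solution of
\begin{equation}\label{eq:Ups}
\cP_0\Upsilon^a=\kappa\rho^2H^a
\end{equation}
that is smooth at $r_+$ and vanishes at infinity. The Appendix shows that it exists and is unique. Apart from the cutoff, this is the equation that Varma and Scheel solved numerically for a stationary black hole~\cite{Varma2018}.

We will show that, under (A1)--(A4), the simulation coordinates on the horizon are
\begin{subequations}\label{eq:main}
\begin{align}
x^a&=z^a(T)+e^a_j(T)X^j+\Upsilon^a+\cO(T^{-1-\delta}),\\
z^a(T)&=c^a+U^aT+2p^a\ln\frac{T}{4M}-\frac2T\left[q^a+Mp^a\left(1+2\ln\frac{T}{4M}\right)\right],\label{eq:z}\\
e^a_j(T)&=\Lambda^a{}_j-\frac2T\int\cE_0\,l^an_j\,d\Omega .\label{eq:e}
\end{align}
\end{subequations}
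The constant $c^a$ is fixed by the early-time data through Eq.~\eqref{eq:c}.

The derivation adapts methods developed for Price's law. We alternate flat-space and stationary estimates as in Refs.~\cite{MTT,LukOh}, and we transport quantities of Newman-Penrose type as in Ref.~\cite{AAG}. The unknown is
\begin{equation}
\xi^a=x^a-\Lambda^a{}_\mu X^\mu ,
\end{equation}
and we drop the index $a$. Since $\cP X^\mu=0$, Eq.~\eqref{eq:gauge} becomes
\begin{subequations}\label{eq:xi}
\begin{align}
\cP\xi&=\rho^2H+\Sigma,\\
\Sigma&=\Big(\frac{\sqrt{-g}}{\sin\theta}-\rho^2\Big)H-\partial_u(r^2k^{u\nu}\partial_\nu x)-L(r^2k^{r\nu}\partial_\nu x)-D_A(rk^{A\nu}\partial_\nu x).
\end{align}
\end{subequations}

\subsubsection{Rigidity}

We first prove that
\begin{equation}\label{eq:rigid}
\xi=\cO(1),\qquad \dot\xi=\cO(v^{-1}).
\end{equation}
This step needs only $H=\cO(r^{-2})$ in place of (A4). Equations~\eqref{eq:flat}, \eqref{eq:k} and~\eqref{eq:xi} show that, for $n\ge0$,
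\begin{equation}\label{eq:imp}
\partial_\nu\xi=\cO(v^n)\quad\Longrightarrow\quad\Sigma=\cO(u^{-1-\delta}v^n),\qquad r^2\Box_0\xi=\cO(v^n).
\end{equation}

Suppose that $\xi=\cO(v^N)$ for an integer $N\ge0$. Equations~\eqref{eq:box0} and~\eqref{eq:imp} give $L(r\dot\xi)=\cO(v^N/r)$. Integrating outward at fixed $u$ from the inner edge of $\mathcal D$ gives $r\dot\xi=\cO(v^N)$. We also have $u\dot\xi=\cO(v^N)$, and therefore
\begin{equation}\label{eq:dot}
\dot\xi=\cO(v^{N-1}).
\end{equation}

Now let $N\ge1$. By Eqs.~\eqref{eq:P}, \eqref{eq:imp} and~\eqref{eq:dot}, $\cP_0\xi=\cO(rv^{N-1})$ in the near zone. The stationary estimate~\eqref{eq:S1} of the Appendix then gives $\partial_\nu\xi=\cO(v^{N-1})$ there. In the far zone the same bound follows directly from $\xi=\cO(v^N)$ and Eq.~\eqref{eq:dot}. Hence $r^2\Box_0\xi=\cO(v^{N-1})$ throughout $\mathcal D$.

Next we extend $\xi$ to Minkowski space, with time coordinate $u+r$. Multiply it by a cutoff that rises from 0 to 1 across $[u_0,u_1]$. By (A3), this adds $\cO(1/r)$ to $\Box_0\xi$ on that interval. Cut it off also near $v=v_0$, which changes it only on a compact set. Between $r=2r_+$ and $r=r_+$, blend $\xi$ into its value at one fixed angle on the horizon, regarded as a function of $u+r$, and use that function for $r<r_+$. This adds $\cO(v^{N-1})$ at bounded $r$.

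The extended function vanishes outside a forward light cone. With $\bar v=u+2r$, it obeys
\begin{equation}
|\Box_0\xi|\le F\equiv C_\epsilon\,\bar v^{N-1+\epsilon}\left[(1+r)^{-2}+(1+r)^{-1}\Theta(u_1-u)\right],
\end{equation}
where $\Theta$ is the step function. The flat retarded Green function has one sign, so $|\xi|$ is at most the spherical wave sourced by $F$:
\begin{equation}
|\xi|\le\frac1{4r}\int_u^{\bar v}d\tilde v\int_{u_0}^ud\tilde u\;\frac{\tilde v-\tilde u}{2}\,F(\tilde u,\tilde v)\le C_\epsilon'\,\bar v^{N-1+\epsilon}\ln\bar v .
\end{equation}
Interpolation gives $\xi=\cO(v^{N-1})$. Starting from (A2) and repeating the argument, we reach $N=0$. Together with Eq.~\eqref{eq:dot}, this proves Eq.~\eqref{eq:rigid}.

On the horizon, Eq.~\eqref{eq:rigid} says that $\vec x-\vec V_\infty t=\cO(1)$. Hence $\vec V_\cH=\vec V_\infty+\cO(1/t)$. It also says that the Jacobian $\partial x^a/\partial X^\mu$ equals $\Lambda^a{}_\mu+\cO(1/r)$. No rotation or boost can therefore build up between the neighborhood of the remnant and $\mathscr{I}^+$.

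\subsubsection{The source and the higher multipoles}

We now know that $Lx=l+\cO(1/r)$ and $r^{-1}D_Ax=D_Al+\cO(1/r)$. Up to $\cO(u^{-\delta}v^{-1})$, the source $\Sigma$ is therefore
\begin{equation*}
2(m_{\rm B}-M)\,l-\tfrac12D_BC^{AB}D_Al-\tfrac12D_A(l\,D_BC^{AB})+D_A(C^{AB}D_Bl).
\end{equation*}
The terms with one derivative of $l$ cancel. Also $C^{AB}D_AD_Bl=0$, because $D_AD_Bl$ is pure trace. Equation~\eqref{eq:balance} then gives
\begin{equation}\label{eq:Sigma}
\Sigma=8\pi\cE\,l+\cO(u^{-\delta}v^{-1}).
\end{equation}

For $u\le u_1$, (A3) gives $\xi=(\alpha-2MU)\ln r+\xi_0+\xi_1/r+\cO(r^{-2})$, and $\dot\xi_0=0$ by Eq.~\eqref{eq:rigid}. Letting $r\to\infty$ in Eq.~\eqref{eq:xi}, we obtain
\begin{equation}\label{eq:early}
\alpha-2MU+D^2\xi_0=8\pi\cE_0\,l .
\end{equation}
The average of this equation is $\alpha=2P$, the familiar logarithm that separates harmonic from radiative coordinates~\cite{Blanchet1987}. We may thus define
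\begin{equation}\label{eq:c}
c=\lim_{r\to\infty}\Big[\langle\xi\rangle-2p\Big(\ln\frac r{2M}-1\Big)\Big]_{u=u_0}.
\end{equation}

The time derivative of Eq.~\eqref{eq:xi}, with (A4) and Eq.~\eqref{eq:rigid}, gives $\cP_0\dot\xi=\cO(rv^{-1-\delta})$ in the near zone. By Eq.~\eqref{eq:S1},
\begin{equation}\label{eq:settle}
\dot\xi-\langle\dot\xi\rangle=\cO(rv^{-1-\delta})
\end{equation}
there. It follows from Eq.~\eqref{eq:P} that the $\ell\ge2$ part of $\cP_0\xi-\rho^2H$ is $\cO(r^2v^{-1-\delta})$ in the near zone. The second stationary estimate, Eq.~\eqref{eq:S2}, now gives
\begin{equation}\label{eq:high}
(\xi-\Upsilon)_{\ell\ge2}=\cO(v^{-1-\delta})\qquad\text{at }r=r_+ .
\end{equation}

It remains to find the dipole and the monopole. Each spherical-harmonic component $f$ of $\xi$ satisfies
\begin{equation}\label{eq:mode}
(\Delta Lf)'-2r\dot f+4Mr_+\dot f'+2iam(f'+\dot f)-\ell(\ell+1)f=S ,
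\end{equation}
where $S=(\rho^2H)_{\ell m}+\sigma(u)+\cO(u^{-\delta}v^{-1})$ and $\sigma$ is the corresponding component of $8\pi\cE l$. The term $a^2\sin^2\!\theta\,\ddot\xi=\cO(u^{-1}v^{-1})$ has been absorbed in the remainder.

We will integrate at fixed $v$ from the horizon to the radius $r_c$ at which $u=u_0$,
\begin{equation}\label{eq:rc}
2r_c=v-u_0-4M\ln(v/4M)+\cO(v^{-1}).
\end{equation}
For any function $\varphi(u)=\cO(u^{-1-\delta})$,
\begin{equation}\label{eq:int}
\int_{r_+}^{r_c}\big[\varphi+\cO(u^{-\delta}v^{-1})\big]\frac{dr}{r}=\frac1v\int_{u_0}^\infty\varphi\,du+\cO(v^{-1-\delta}).
\end{equation}
Indeed, the near zone contributes only to the error, and $dr/r=-v^{-1}[1+\cO(u/v)]\,du$ in the far zone. The weight $1/r$ may be changed by $O(r^{-2})$, or by a logarithmic singularity at $r_+$, without affecting this formula.

\subsubsection{The dipole}

Let $\ell=1$, and let $K(r)$ be the solution of $(\Delta K')'-2iamK'-2K=0$ with $K=r^{-2}+O(r^{-3})$ at infinity. Its indicial exponents at $r_+$ are $0$ and $iam/b$, so it is at worst logarithmic there. The Wronskian
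\begin{equation}
\mathcal W[f]=\Delta(Kf'-K'f)+2iamKf
\end{equation}
satisfies $\mathcal W'=K\cP_0f$. As $r\to r_+$ it tends to a fixed multiple of $f(r_+)$, since $(2iamK-\Delta K')'=-2K$ is integrable. The homogeneous solution $f=R+iam$ has $\mathcal W=3$, which fixes the multiple:
\begin{equation}\label{eq:W}
\mathcal W[f](r_+)=\frac{3f(r_+)}{b+iam}.
\end{equation}

In the next three equations, $\simeq$ omits terms of two kinds: $O(r^{-2})\dot f$, and $O(r^{-1})$ times a first or second derivative of $\dot f$. The coefficients may be logarithmic at $r_+$. Such terms are of order $r^{-1}v^{-1-\delta}$ in the near zone by Eq.~\eqref{eq:settle}, and of order $u^{-1}v^{-2}$ in the far zone by Eq.~\eqref{eq:rigid}. Their radial integrals are $\cO(v^{-1-\delta})$.

Multiplying Eq.~\eqref{eq:mode} by $K$, and its time derivative by $1/r$, gives respectively
\begin{align}
\mathcal W'+2\dot f'+2\dot f/r&\simeq KS,\\
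\big(\dot f+\Delta L\dot f/r\big)'-2\dot f/r&\simeq\dot S/r .
\end{align}
Their sum is a transport equation,
\begin{equation}\label{eq:Q1}
Q_1'\simeq KS+\dot S/r,\qquad Q_1=\mathcal W+3\dot f+\Delta L\dot f/r .
\end{equation}
On the horizon, $Q_1=\mathcal W+\cO(v^{-1-\delta})$. For $u\le u_1$ we have $f=f_0+f_1/r+\cO(r^{-2})$, with $f_0=-\sigma(u_0)/2$ by Eq.~\eqref{eq:early}. The terms in $\dot f_1$ cancel in $Q_1$, leaving
\begin{equation}
Q_1(r_c)=2f_0/r_c+\cO(v^{-2})=-2\sigma(u_0)/v+\cO(v^{-2}).
\end{equation}
Up to $\cO(v^{-1-\delta})$, the integral of $KS$ is $-\mathcal W[\Upsilon_{1m}](r_+)$ by Eq.~\eqref{eq:Ups}, and the integral of $\dot S/r$ is $-\sigma(u_0)/v$ by Eq.~\eqref{eq:int}. To the same accuracy, then, $\mathcal W[f-\Upsilon_{1m}](r_+)=-\sigma(u_0)/v$.

By Eq.~\eqref{eq:X}, multiplying each harmonic by $b+iam$ turns $n^j$ into the horizon value of $X^j$. The dipole part of $8\pi\cE_0l$ is $6n^j\int\cE_0\,l\,n_j\,d\Omega$. Equation~\eqref{eq:W} therefore gives
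\begin{equation}\label{eq:dip}
(\xi-\Upsilon)_{\ell=1}=-\frac2vX^j\int\cE_0\,l\,n_j\,d\Omega+\cO(v^{-1-\delta})\qquad\text{at }r=r_+ .
\end{equation}

\subsubsection{The monopole}

Now let $f=\langle\xi\rangle$, and define
\begin{equation}
\mathcal G=\int_r^\infty\frac{dr}{\Delta}=\frac1{2b}\ln\frac{r-r_-}{r-r_+},\qquad Q=f+\Delta\mathcal G\,Lf .
\end{equation}
Then $Q=f$ on the horizon, and Eq.~\eqref{eq:mode} is equivalent to
\begin{equation}\label{eq:Q0}
Q'=\mathcal GS-2(\rs'-r\mathcal G)\dot f-4Mr_+\mathcal G\dot f' .
\end{equation}
At large $r$ we have $\Delta\mathcal G=r-M+O(1/r)$ and $\rs'-r\mathcal G=M/r+O(r^{-2})$. Equations~\eqref{eq:c} and~\eqref{eq:rc} give the boundary value, and Eqs.~\eqref{eq:Ups} and~\eqref{eq:int} give the source integral:
\begin{align}
Q(r_c)&=c+2p\ln\frac v{4M}-\frac{2p}v\Big[u_0+2M+4M\ln\frac v{4M}\Big]+\cO(v^{-2}),\label{eq:m1}\\
-\int_{r_+}^{r_c}\mathcal GS\,dr&=\langle\Upsilon\rangle(r_+)-\frac2v(q-u_0p)+\cO(v^{-1-\delta}).\label{eq:m2}
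\end{align}

To integrate the last two terms of Eq.~\eqref{eq:Q0}, we need the leading behavior of $\dot f$. By Eq.~\eqref{eq:rigid}, their integrals over any range are $O(v^{\epsilon-1})$. Hence, uniformly in $r$,
\begin{equation}
Q=c+2p\ln\frac v{4M}-\int_r^\infty\mathcal G\,\kappa\langle\rho^2H\rangle\,dr+O(v^{\epsilon-1}).
\end{equation}
Interpolation in $u$ at fixed $r$, together with (A4), gives $\dot Q=2p/v+O(u^{-\delta}v^{\epsilon-1})$. The function
\begin{equation}
\psi=2p\,\frac{\ln(v/u)}{v-u}
\end{equation}
satisfies $\psi+(\rs/\rs')L\psi=2p/v$ and $L\psi=\cO(v^{-2})$. The difference $\Delta\mathcal G-\rs/\rs'$ grows only logarithmically. It follows that
\begin{equation}
L\big[(\dot f-\psi)/\mathcal G\big]=O(u^{-\delta}v^{\epsilon-1})\,L(1/\mathcal G).
\end{equation}
The function $1/\mathcal G$ increases from zero at the horizon, and its slope tends to 1. Integrating at fixed $u$ and interpolating, we find
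\begin{equation}\label{eq:psi}
\dot f=\psi+\cO(u^{-\delta}v^{-1}).
\end{equation}
For the bounded range of $u$ in which the path of integration leaves $\mathcal D$, Eq.~\eqref{eq:psi} is already contained in Eq.~\eqref{eq:rigid}.

Since $\psi'=\cO(u^{-1}v^{-1})$, the integral of $\mathcal G\dot f'$ is $\cO(v^{-1-\delta})$. To the same accuracy we may replace $\dot f$ by $\psi$ in the remaining term. With $\zeta=2\rs/v$,
\begin{equation}
\psi=\frac{2p}v\Big(1+\sum_{n\ge1}\frac{\zeta^n}{n+1}\Big).
\end{equation}
For the leading 1 we use the antiderivative $\rs-(r^2-r_+^2)\mathcal G$ of $2(\rs'-r\mathcal G)$. Its change from $r_+$ to $r_c$ is $2M\ln(v/4M)-M-\rs(r_+)+\cO(1/v)$. The sum is $\cO(r/v)$, so in that part we may replace $2(\rs'-r\mathcal G)\,dr$ by $2M\,d\zeta/\zeta$ on $0<\zeta<1$, with error $\cO(1/v)$. It contributes $2M\sum_{n\ge1}1/[n(n+1)]=2M$. Thus
\begin{equation}\label{eq:m3}
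\int_{r_+}^{r_c}2(\rs'-r\mathcal G)\dot f\,dr=\frac{2p}v\Big[2M\ln\frac v{4M}+M-\rs(r_+)\Big]+\cO(v^{-1-\delta}).
\end{equation}

The horizon value of $f$ is the sum of Eqs.~\eqref{eq:m1}, \eqref{eq:m2} and~\eqref{eq:m3}. Substituting $v=T+\rs(r_+)$, we find that $u_0$ and $\rs(r_+)$ cancel, and $\langle\xi-\Upsilon\rangle=z-UT+\cO(T^{-1-\delta})$. With Eqs.~\eqref{eq:high} and~\eqref{eq:dip}, this proves Eq.~\eqref{eq:main}.

The leading terms can be checked against linearized theory. Deep inside an outgoing shell of radiation, the harmonic-gauge field of the shell is $h^{ab}=(4/T)\int\cE_0\,l^al^b\,d\Omega$~\cite{SahaSahooSen,Boschetti2025}. Equation~\eqref{eq:main} gives $(\dot z,e_j)=(1-h/2)\Lambda$ through order $1/T$, and this frame is orthonormal in that field.

\section{Results}

We now evaluate the integrals in Eq.~\eqref{eq:defs}. Let $Y^a=e^a_jX^j+\Upsilon^a$. On the horizon, $Y^a=\cO(1)$ and $\dot Y^a=\cO(T^{-1-\delta})$ by Eq.~\eqref{eq:UpsB}, while $\ddot z^a=\cO(T^{-2})$. Define $T_0(t)$ by $z^0(T_0)=t$, and evaluate all quantities at $T_0$. Up to $\cO(t^{-1-\delta})$, the section $\mathscr{H}_t$ is
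\begin{equation}
T=T_0-Y^0/\dot z^0,\qquad \vec x=\vec z+\vec y,\qquad \vec y=\vec Y-Y^0\,\dot{\vec z}/\dot z^0 .
\end{equation}

By (A1) and (A2), the area element and $\mathrm{Im}\,\cK$ take their Kerr values to the same accuracy. The area form of the Kerr horizon is $2Mr_+\sin\theta\,d\theta\wedge(d\phi-\Omega_H\,dT)$, with $\Omega_H=a/(2Mr_+)$. On our section it equals $2Mr_+w\,d\Omega$, where
\begin{equation}
w=1+\Omega_H\,\partial_\phi Y^0/\dot z^0 .
\end{equation}
On every section of the Kerr horizon, $\mathrm{Im}\,\cK$ is a fixed multiple of $\lambda=\mathrm{Im}\,(r_+-ia\cos\theta)^{-3}$. For $a>0$ this function is odd in $\cos\theta$ and has the same sign. We can subtract $\vec z$ from $\vec x$ before making these approximations, since $\mathrm{Im}\,\cK$ integrates to zero exactly. Therefore
\begin{equation}\label{eq:meas}
\vec x_\cH=\vec z+\vec d+\cO(t^{-1-\delta}),\qquad \vec d=\langle w\,\vec y\,\rangle,\qquad
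\hat\chi_\cK\propto\langle w\lambda\,\vec y\,\rangle+\cO(t^{-1-\delta}).
\end{equation}

\subsection{Recoil Velocity Comparison}

The offset $\vec d$ has time derivative $\cO(t^{-1-\delta})$. Differentiating Eq.~\eqref{eq:meas}, and using $\vec p-p^0\vec V_\infty=\vec P-P^0\vec V_\infty$, gives
\begin{equation}
\vec V_\cH=\vec V_\infty+\frac2t\big(\vec P-P^0\vec V_\infty\big)+\cO(t^{-1-\delta}).
\end{equation}
From here on we use the CoM frame, in which
\begin{equation}\label{eq:V1}
\vec V_\cH=\Big(1-\frac{2M_0}t\Big)\vec V_\infty+\cO(t^{-1-\delta}).
\end{equation}
The horizon thus underestimates every nonzero recoil, by a fraction that does not depend on the spin, the waveform or the gauge source. The direction is unaffected at this order. Neither higher resolution nor a CoM correction can remove the bias.

For the next order, define $\tau$ by $T=\tau+M+2M\ln(\tau/4M)$. Equation~\eqref{eq:z} becomes
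\begin{equation}
z^a=c^a+U^a(\tau+M)+2P^a\ln\frac\tau{4M}-\frac{2q^a}\tau+\cO(\tau^{-2}).
\end{equation}
Dividing $d\vec z/d\tau$ by $dz^0/d\tau$, we obtain
\begin{subequations}\label{eq:V2}
\begin{align}
\vec V_\cH&=\frac{\gamma\tau}{\gamma\tau+2M_0}\,\vec V_\infty+\frac{2(\vec q-q^0\vec V_\infty)}{\gamma\tau^2}+\frac{d\vec d}{dt}+\cO(t^{-2-\delta}),\\
t&=c^0+\gamma(\tau+M)+2M_0\ln\frac\tau{4M}.
\end{align}
\end{subequations}
The term $-2q^0/\tau$ has been left out of $t$ because it changes the velocity only at order $t^{-3}$. The gauge source enters explicitly only through $\vec d$.

In harmonic gauge the offset has a closed form. On the horizon $\partial_\phi X^j=(-X^2,X^1,0)$ and $\langle(X^1)^2\rangle=\langle(X^2)^2\rangle=M^2/3$, so
\begin{equation}
\vec d=\frac{aM}{6r_+}\,\frac{e^0_2\,\vec e_1-e^0_1\,\vec e_2}{\dot z^0}.
\end{equation}
Every term of Eq.~\eqref{eq:V2} is then fixed by the remnant parameters, the Bondi news and the clock offset $c^0$. For $\delta=1$ the remainder is $O(t^{-3+\epsilon})$.

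The least-squares slope over $[t_0,t_f]$ is the average of $\vec V_\cH$ with weight $6(t-t_0)(t_f-t)/(t_f-t_0)^3$. Measure $t$ from the merger and take $t_0=2t_f/3$, as in Ref.~\cite{Iozzo2021}. The weighted average of $1/t$ is then $(45-108\ln\frac32)/t_f\approx1.21/t_f$, and
\begin{equation}\label{eq:fit}
\vec V_{\rm fit}=\Big[1-\big(90-216\ln\tfrac32\big)\frac{M_0}{t_f}\Big]\vec V_\infty+\cO(t_f^{-1-\delta}).
\end{equation}
For an illustrative $t_f=600M_0$, the bias is $4\times10^{-3}$ and the logarithmic second-order term is about $10^{-4}$. This is qualitatively the pattern seen in Ref.~\cite{Iozzo2021}: an error in the speed, but not in the direction, that survives the CoM correction. The leading bias is removed by fitting $\vec x_\cH$ against $t-2M_0\ln(t/M_0)$ instead of $t$, which requires no waveform data.

\subsection{Spin Comparison}

Let $a>0$, and first take $H^a=0$. Then $\vec y=\vec y_jX^j$, with $\vec y_j=\vec e_j-e_j^0\,\dot{\vec z}/\dot z^0$. Axial and equatorial symmetry make $\langle\lambda X^1\rangle$, $\langle\lambda X^2\rangle$ and all the $\langle\lambda X^i\partial_\phi X^j\rangle$ vanish, while $\langle\lambda X^3\rangle>0$. Hence $\hat\chi_\cK$ points along $\vec y_3$.

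Let $\mathsf C=1+(\gamma^{-1}-1)\hat V_\infty\otimes\hat V_\infty$ be the Lorentz contraction along the recoil. Then $\vec l-l^0\vec V_\infty=\mathsf C\hat n$ and $\Lambda^0{}_3=\gamma\vec V_\infty\cdot\hat\chi_\infty$. Equations~\eqref{eq:e} and~\eqref{eq:V1} give
\begin{equation}\label{eq:spin}
\hat\chi_\cK\propto\mathsf C\left\{\hat\chi_\infty-\frac{2\gamma}t\left[\int\cE_0\,(\hat n\cdot\hat\chi_\infty)\,\hat n\,d\Omega-\gamma M_0(\vec V_\infty\cdot\hat\chi_\infty)\vec V_\infty\right]\right\}+\cO(t^{-1-\delta}).
\end{equation}
The limit $\mathsf C\hat\chi_\infty$ is the contracted axis of Ref.~\cite{Owen2019}. The merger leaves no additional rotation.

For $H^a\ne0$, the exact effect of the gauge source is given by Eq.~\eqref{eq:meas}. It can always be subtracted: if $x^a-\Upsilon^a$ is used in place of $x^a$ to define the sections and the moments, Eq.~\eqref{eq:spin} holds for every source allowed by (A4).

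No subtraction is needed if the components of $H^a$ in the frame $(\dot z,e_j)$ transform as a scalar and a vector field with the axial and equatorial symmetries of Kerr. In that case $\Upsilon^a$ inherits these symmetries by uniqueness. The argument above then applies with $X^j+\Upsilon^j$ in place of $X^j$, provided that $\langle\lambda(X^3+\Upsilon^3)\rangle$ has a positive lower bound.

For slow recoil, Eq.~\eqref{eq:spin} reduces to
\begin{equation}\label{eq:tilt}
\hat\chi_\cK-\hat\chi_\infty\approx-\left[\frac12(\vec V_\infty\cdot\hat\chi_\infty)\vec V_\infty+\frac2t\int\cE_0\,(\hat n\cdot\hat\chi_\infty)\,\hat n\,d\Omega\right]_\perp ,
\end{equation}
where $\perp$ is the part orthogonal to $\hat\chi_\infty$. Both terms vanish for nonprecessing binaries by reflection symmetry, and for the superkick configuration by its twofold rotational symmetry.

To estimate their size otherwise, suppose that an energy $E$ is radiated in the $(2,\pm2)$ pattern $1+6\mu^2+\mu^4$, where $\mu=\hat n\cdot\hat s$ for some axis $\hat s$. Then $\int\cE_0\,\hat n\otimes\hat n\,d\Omega=E(\frac5{21}+\frac27\hat s\otimes\hat s)$. If $\hat s$ makes an angle $\iota$ with the final spin, the second term has size $2E\sin(2\iota)/(7t)$. This is about $5\times10^{-6}$ for $E=0.04M_0$, $\iota=0.1$ and $t=500M_0$. The first term is at most $V_\infty^2/4$, which is $10^{-6}$ for a recoil of $600\,$km/s. Reference~\cite{Iozzo2021} suggested that its $10^{-6}$ misalignments came from limited resolution or from differing definitions of the axis. These estimates indicate that a misalignment of that order can remain at infinite resolution.

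\section{Conclusion}

Under assumptions (A1)--(A4), we have expressed the coordinate embedding of the remnant horizon in terms of the data at $\mathscr{I}^+$ and the gauge source. This supplies the relations between the horizon and asymptotic velocities and spin axes that Ref.~\cite{Iozzo2021} left open. The coordinate velocity converges to the Bondi velocity with a universal relative error $-2M_0/t$. A change of fitting variable removes this error, and Eq.~\eqref{eq:V2} removes the next order. The spin axis carries a Lorentz contraction and a $1/t$ tilt, both of which can be computed from asymptotic data.

The result has limits. The approach to Kerr and the regularity of the gauge are assumed. The constants in the remainders depend on the system, so our finite-time numbers are only indicative. We have not modeled an outer boundary at finite radius. In damped harmonic gauge we have not evaluated $\Upsilon^a$, and we have not shown that it leaves the unsubtracted spin axis unchanged.

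In addition, the implementation described in Ref.~\cite{Varma2018} multiplies the damping by $\exp[-34.54\,|\vec x|^2/(100M)^2]$, centered on a fixed origin. A recoiling remnant drifts through this profile, which violates (A4). Dimensional analysis of $d\vec d/dt$ suggests a further relative bias of $2\times34.54/100^2\approx7\times10^{-3}$, times a coefficient that we have not computed. We therefore do not claim that Eq.~\eqref{eq:fit} accounts for the whole discrepancy in existing catalogs. A long ringdown with the damping profile centered on the remnant would test Eqs.~\eqref{eq:V2} and~\eqref{eq:spin} directly.

\appendix*
\section{Estimates for the Stationary Operator}

On a single spherical harmonic, $\cP_0\eta=s$ is an ordinary differential equation. Its $k$th derivative is
\begin{equation}\label{eq:ODE}
\Delta\eta^{(k+2)}+2\big[(k+1)R+iam\big]\eta^{(k+1)}-\nu_k\,\eta^{(k)}=s^{(k)},\qquad \nu_k=\ell(\ell+1)-k(k+1).
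\end{equation}
For $k=0$ the indicial exponents are $0$ and $-iam/b$ at $r_+$, and $\ell$ and $-\ell-1$ at infinity. The homogeneous solutions that are smooth at $r_+$ are the multiples of one polynomial of degree $\ell$. For smooth $s$ of bounded support, there is therefore exactly one solution that is smooth at $r_+$ and decays at infinity.

For this solution and $k\le\ell$, multiply Eq.~\eqref{eq:ODE} by the complex conjugate of $\eta^{(k+1)}$ and take the real part. This is a stationary version of the redshift multiplier~\cite{DR}. The term in $iam$ drops out, so the ergoregion causes no difficulty:
\begin{equation}
\tfrac12\big(\Delta|\eta^{(k+1)}|^2-\nu_k|\eta^{(k)}|^2\big)'+(2k+1)R\,|\eta^{(k+1)}|^2=\mathrm{Re}\big(\bar\eta^{(k+1)}s^{(k)}\big).
\end{equation}
Integration and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:energy}
\nu_k|\eta^{(k)}(r_+)|^2+\int_{r_+}^\infty R\,|\eta^{(k+1)}|^2dr\le\int_{r_+}^\infty|s^{(k)}|^2\,\frac{dr}R .
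\end{equation}
This bound is uniform in $\ell$ and $m$, and can be summed over harmonics. We draw three consequences.

First, apply it with $k=0$ to the $\ell\ge1$ part of Eq.~\eqref{eq:Ups}, and use $\langle\Upsilon\rangle(r_+)=-\int\mathcal G\kappa\langle\rho^2H\rangle\,dr$ for the monopole. Since $\cP_0$ commutes with $D^2$ and $\partial_v$, the harmonic series converges to a smooth function on the horizon. By (A4),
\begin{equation}\label{eq:UpsB}
\Upsilon=\cO(1),\qquad\dot\Upsilon=\cO(v^{-1-\delta})\qquad\text{at }r=r_+ .
\end{equation}

Second, in the near zone and for any real $n$,
\begin{equation}\label{eq:S1}
\eta=\cO(v^{n+1}),\quad\cP_0\eta=\cO(rv^n)\quad\Longrightarrow\quad\eta'=\cO(v^n),\quad\eta-\langle\eta\rangle=\cO(rv^n).
\end{equation}
For the monopole this follows from $\Delta\langle\eta\rangle'=\int_{r_+}^r\langle\cP_0\eta\rangle\,dr$ and interpolation. For the rest, put $\tilde\eta=\kappa\,(\eta-\langle\eta\rangle)$. Then $s=\cP_0\tilde\eta$ is $\cO(rv^n)$ and is supported in the near zone. Let $\|\cdot\|$ be the $L^2$ norm on the sphere. Equation~\eqref{eq:energy} with $k=1$ gives $\int R\|\tilde\eta''\|^2dr\le C_\epsilon v^{2n+\epsilon}$. Since $\tilde\eta'$ vanishes at $r=v/4$, the Cauchy-Schwarz inequality and interpolation give $\tilde\eta'=\cO(v^n)$. Then $D^2\tilde\eta=s-(\Delta\tilde\eta')'-2a\partial_\phi\tilde\eta'=\cO(rv^n)$, which bounds $\tilde\eta$. For $r\ge v/8$, where $\kappa$ may differ from 1, the conclusion is immediate from the hypothesis on $\eta$.

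Third, if $\eta$ contains only harmonics with $\ell\ge2$, then
\begin{equation}\label{eq:S2}
\eta=\cO(v^{n+2}),\quad\cP_0\eta-(\rho^2H)_{\ell\ge2}=\cO(r^2v^n)\quad\Longrightarrow\quad(\eta-\Upsilon_{\ell\ge2})\big|_{r_+}=\cO(v^n),
\end{equation}
where the hypotheses are again needed only in the near zone. Here put $\tilde\eta=\kappa\eta-\Upsilon_{\ell\ge2}$. Its source $s$ is $\cO(r^2v^n)$ and is supported in the near zone. With $k=2$, the right side of Eq.~\eqref{eq:energy}, summed over harmonics, is at most $C_\epsilon v^{2n+\epsilon}$. This bounds $\tilde\eta''(r_+)$ for $\ell\ge3$. For $\ell=2$ we write $\tilde\eta''(r_+)=-\int\tilde\eta'''dr$ and use the Cauchy-Schwarz inequality in the near zone. Beyond it, $|\tilde\eta'''|\propto\Delta^{-3}$, so that part of the integral is at most a constant times $(\int R|\tilde\eta'''|^2dr)^{1/2}$. Finally, Eq.~\eqref{eq:ODE} at $r_+$ gives $|\tilde\eta^{(k)}|\le C(|\tilde\eta^{(k+1)}|+|s^{(k)}|)$ for $k=1$ and $k=0$, uniformly in $\ell\ge2$ and $|m|\le\ell$. Summing over harmonics and interpolating proves Eq.~\eqref{eq:S2}.

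\begin{thebibliography}{99}
\bibitem{Boyle2019} M. Boyle \emph{et al.}, Classical Quant. Grav. \textbf{36}, 195006 (2019), arXiv:1904.04831.
\bibitem{Scheel2025} M. A. Scheel \emph{et al.}, The SXS Collaboration's third catalog of binary black hole simulations, arXiv:2505.13378.
\bibitem{Islam2026} T. Islam, D. Wadekar, and G. Khanna, Unified remnant models for aligned-spin, precessing, and eccentric binary black hole mergers, arXiv:2608.00934.
\bibitem{Owen2019} R. Owen, A. S. Fox, J. A. Freiberg, and T. P. Jacques, Phys. Rev. D \textbf{99}, 084031 (2019), arXiv:1708.07325.
\bibitem{Iozzo2021} D. A. B. Iozzo \emph{et al.}, Comparing remnant properties from horizon data and asymptotic data in numerical relativity, Phys. Rev. D \textbf{103}, 124029 (2021), arXiv:2104.07052.
\bibitem{Mitman2022} K. Mitman \emph{et al.}, Phys. Rev. D \textbf{106}, 084029 (2022).
\bibitem{Khairnar2026} A. Khairnar \emph{et al.}, Fixing the center-of-mass frame of numerical relativity waveforms using the post-Newtonian center-of-mass charge, arXiv:2603.24661.
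\bibitem{Krishnan2007} B. Krishnan, C. O. Lousto, and Y. Zlochower, Phys. Rev. D \textbf{76}, 081501(R) (2007), arXiv:0707.0876.
\bibitem{Lovelace2010} G. Lovelace \emph{et al.}, Momentum flow in black-hole binaries: II, arXiv:0907.0869.
\bibitem{Healy2020} J. Healy, C. O. Lousto, and N. Rosato, Adapted gauge to a quasilocal measure of the black holes recoil, arXiv:2003.02286.
\bibitem{SahooSen} B. Sahoo and A. Sen, J. High Energy Phys. 02 (2019) 086, arXiv:1808.03288.
\bibitem{SahaSahooSen} A. P. Saha, B. Sahoo, and A. Sen, J. High Energy Phys. 06 (2020) 153, arXiv:1912.06413.
\bibitem{Boschetti2025} G. Boschetti and M. Campiglia, Log translation invariance of log soft gravitational radiation, arXiv:2508.17919.
\bibitem{HintzStab} P. Hintz, Nonlinear stability of subextremal Kerr black holes, arXiv:2606.28253.
\bibitem{Lindblom2009} L. Lindblom and B. Szil\'agyi, Phys. Rev. D \textbf{80}, 084019 (2009), arXiv:0904.4873.
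\bibitem{Varma2018} V. Varma and M. A. Scheel, Constructing a boosted, spinning black hole in the damped harmonic gauge, arXiv:1808.07490.
\bibitem{CookScheel} G. B. Cook and M. A. Scheel, Phys. Rev. D \textbf{56}, 4775 (1997).
\bibitem{Flanagan2017} \'E. \'E. Flanagan and D. A. Nichols, Phys. Rev. D \textbf{95}, 044002 (2017), arXiv:1510.03386.
\bibitem{LukOh} J. Luk and S.-J. Oh, Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions, arXiv:2404.02220.
\bibitem{HintzWaves} P. Hintz, (Non-)Linear waves on asymptotically flat spacetimes. II, arXiv:2606.28008.
\bibitem{MTT} J. Metcalfe, D. Tataru, and M. Tohaneanu, Adv. Math. \textbf{230}, 995 (2012).
\bibitem{AAG} Y. Angelopoulos, S. Aretakis, and D. Gajic, Late-time tails and mode coupling of linear waves on Kerr spacetimes, arXiv:2102.11884.
\bibitem{Blanchet1987} L. Blanchet, Proc. R. Soc. A \textbf{409}, 383 (1987).
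\bibitem{DR} M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. \textbf{62}, 859 (2009).
\end{thebibliography}

\end{document}
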